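\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Interacting Conformal Fields and Chronology Protection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stress-energy near a chronology horizon is determined
nonperturbatively for an arbitrary unitary conformal field theory in
$d\geq3$ dimensions. In Misner space the coefficient of the divergence
is the thermal energy of the theory on a unit sphere, at an inverse
temperature equal to the identification boost. This energy has a
positive lower bound that does not depend on the theory, and no
curvature coupling can cancel the divergence. The divergence persists
on conformally flat, compactly generated horizons with any blueshift
and defocusing, and it survives generic twists of the boundary
conditions. When the vacuum is a pure phase, the averaged
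stress-energy diverges with the vacuum coefficient, with probability
tending to one, in every locally normal state.
\end{abstract}

\maketitle

Classical general relativity allows a spacetime that is initially free
of closed timelike curves (CTCs) to develop them. Hawking's Chronology
Protection Conjecture~\cite{hawk92} holds that this cannot happen in
nature. The proposed mechanism is a divergence of the stress-energy of
quantized fields at the {\it chronology horizon}, the future boundary
of the causally well behaved region. Such a divergence was found for a
free field in Misner space~\cite{his82}, and later in wormhole
spacetimes~\cite{kim91,frolov91}. Kay, Radzikowski and
Wald~\cite{krw97} proved that the stress-energy of a free scalar field
is singular or undefined at certain points of every compactly
generated horizon. Their theorem does not say that it grows as those
points are approached.

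In several examples it does not grow. Krasnikov~\cite{kras96} gave
two-dimensional ones, and Sushkov~\cite{sush97} obtained one in Misner
space by twisting the boundary condition of a complex field.
Cassidy~\cite{cass97} and Li and Gott~\cite{ligott98} found that a
Rindler-type vacuum has no stress-energy at one value of the Misner
boost. Hiscock~\cite{his00} argued that such an example counts against
the conjecture only if it survives both small changes of the geometry
and the inclusion of interactions. He showed that the divergence
returns to the Rindler-type vacuum under a nonconformal coupling, and
also at first order in a $\lambda\phi^4$ interaction. He left open
whether it might cancel in a nonperturbative theory.

The closest nonperturbative results are those of Emparan and
Toma\v{s}evi\'c~\cite{et1,et2}, who treated holographic theories at
leading order in the central charge. In $d\geq3$ they obtained a
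divergent stress-energy by a double Wick rotation of an anti-de Sitter
black hole. For boosts larger than $2\pi/\sqrt{d(d-2)}$, however, the
only regular solution they found has no divergence~\cite{et2}. Strong
coupling might therefore appear to supply an open set of
counterexamples.

In this Letter I show that no unitary conformal field theory (CFT) in
$d\geq3$ does so, whatever its coupling or central charge. For the
family of horizons described below, which includes Misner space, and
under the standard assumptions (1)--(3) listed there, the results are
as follows.

(A) With untwisted boundary conditions the vacuum stress-energy always
diverges, with a coefficient fixed by the operator spectrum. In Misner
space this holds for every curvature coupling.

(B) With a twist, it still diverges outside a closed set of geometries
of measure zero. If the twist involves an internal symmetry other than
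$(-1)^F$, I assume for this that the stress tensor is the only
conserved spin-two current.

(C) The divergence has the same coefficient in every locally normal
state, in the sense of convergence in probability.

Two known ideas are used. The continuation from $S^1\times S^{d-1}$ to
a circle times de Sitter space comes from holography~\cite{br02}, and
underlies Ref.~\cite{et2}. The passage from the vacuum to other states
is a return-to-equilibrium argument~\cite{rob73}. Related losses of
memory are known for free fields at black hole Cauchy
horizons~\cite{hwz20}, and in perturbation theory in de Sitter
space~\cite{nohair}.

Write the flat metric as $-du\,dv+dy^2$, with $y\in\mathbb R^{d-2}$,
and identify points of the half-space $v<0$ under
\begin{equation}
\Gamma:\ (u,v,y)\mapsto
\left(e^{b-\delta}u,\;e^{-b-\delta}v,\;e^{-\delta}Ry\right),
\qquad |\delta|<b .
\label{ident}
\end{equation}
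This is the product of a boost $b$, a dilation $\delta$, and a
rotation $R$ through angles $\theta$ in $\lfloor d/2\rfloor-1$
orthogonal planes. Give the quotient the metric
\begin{equation}
g=w^2(-du\,dv+dy^2),
\end{equation}
where $w$ is any smooth positive function with
$w\circ\Gamma=e^{\delta}w$. One choice is
$w_0=|v|^{-\delta/(b+\delta)}$. Misner space has $\delta=\theta=0$ and
$w=1$. The two-dimensional analogues of these quotients are familiar
models of wormhole time machines~\cite{frolov91,et1}.

In the region $u<0$ define the $\Gamma$-invariant lengths
$\ell=w\sqrt{uv}$ and $\ell_0=w_0\sqrt{uv}$. Since
$\ell_0^2=|u|\,|v|^{(b-\delta)/(b+\delta)}$ contains positive powers of
both $|u|$ and $|v|$, it decreases from $\infty$ to $0$ along every
future-directed causal curve that is inextendible in this region. The
region is therefore globally hyperbolic, and $u=0$ is its Cauchy
horizon. Points with $u>0$ and $y=0$ are timelike separated from their
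images, and so lie on CTCs.

The curve $u=y=0$ is a closed null geodesic, which I call the fountain.
On each circuit of it light is blueshifted by $e^{b-\delta}$, and
neighbouring horizon generators separate by a factor $e^{\delta}$. If
$\delta>0$, then $w_0y\to0$ toward the past along every generator, so
the horizon is compactly generated. The family thus contains fountains
with any blueshift and any isotropic defocusing, of the kind considered
by Hawking~\cite{hawk92}.

In the Misner coordinates $u=-\zeta e^{\eta}$, $v=-\zeta e^{-\eta}$,
\begin{equation}
g=\ell^2\hat g,\qquad
\hat g=d\eta^2+\frac{-d\zeta^2+dy^2}{\zeta^2},
\end{equation}
so $\hat g$ is the product of a line and a $(d-1)$-dimensional de
Sitter space. The past of the fountain is the cone $P=\{|y|<\zeta\}$.
In $P$ put $\zeta=e^{-t}\sec\chi$ and $y=e^{-t}\tan\chi\;\omega$, with
$0\leq\chi<\pi/2$ and $\omega\in S^{d-3}$. Then
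\begin{equation}
\hat g=d\eta^2-\cos^2\!\chi\,dt^2+d\chi^2+\sin^2\!\chi\,d\omega^2 ,
\label{static}
\end{equation}
and $\Gamma$ acts as
$(\eta,t,\chi,\omega)\mapsto(\eta+b,t+\delta,\chi,R\omega)$.

Translation by $t$ commutes with $\Gamma$, and multiplies $\ell_0$ by
$e^{-bt/(b+\delta)}$. Because $w_0|y|<\ell_0$ in $P$, it carries every
compact subset of $P$ to the fountain as $t\to\infty$. The late part
$P_1=P\cap\{\ell_0<1\}$ lies in the domain of dependence of the compact
set $\{\ell_0=1,\ |y|\leq\zeta\}$. Finally, with $t=i\varphi$ and
$\varphi$ of period $2\pi$, Eq.~(\ref{static}) becomes the metric of
the Euclidean cylinder $\mathbb R\times S^{d-1}$. The Euclidean time on
this cylinder is the {\it spatial} coordinate $\eta$.

By a unitary CFT on these spacetimes I mean a theory with the following
properties.

(1) On the unit sphere $S^{d-1}$, of volume $V$, it has a unique vacuum
and a Hamiltonian $D$ whose eigenvalues $\Delta$ are the operator
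dimensions, with $\Tr e^{-bD}<\infty$ for all $b>0$. The
vacuum-subtracted stress tensor $\hat T_{ab}$ is traceless, its thermal
one-point functions are smooth, and its energy density integrates to
$D$. The stress tensor in the metric $g$ is
\begin{equation}
T_{ab}=\ell^{2-d}\,\hat T_{ab}+A_{ab}.
\label{weyl}
\end{equation}
The anomalous term $A_{ab}$ is a c-number built locally from the
curvature of $g$~\cite{bc77}, and so is smooth across the horizon.

(2) In the region $u<0$ it has a Hartle--Hawking vacuum
$\Omega$~\cite{hh}. The correlation functions of $\Omega$ are the
continuations to real $t$ of the traces
\begin{equation}
Z^{-1}\Tr\left[W e^{-bD+\delta J}\cdots\right],\qquad
Z=\Tr\left[W e^{-bD+\delta J}\right]\neq0 .
\label{trace}
\end{equation}
Here $J$ generates rotations in $\varphi$. The twist is
$W=Ge^{i\theta\cdot J_\perp}$, where $e^{i\theta\cdot J_\perp}$
implements $R$ and $G$ is an internal symmetry. Cyclicity of the trace
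then imposes the identification $\Gamma$. On the Hilbert space
$\mathcal H$ containing $\Omega$, translations of $t$ act by a strongly
continuous unitary group $U(t)$ that fixes $\Omega$, as do translations
of $y$ when $\delta=\theta=0$. Smeared stress tensors are self-adjoint,
and $\hat T_{ab}\Omega$ is a vector-valued distribution. Those smeared
within $P_1$ are affiliated with the von Neumann algebra $\mathcal M$
of $P_1$, for which $\Omega$ is separating (the Reeh--Schlieder
property).

(3) The vacuum is a pure phase: the only vectors fixed by $U(t)$ are
multiples of $\Omega$.

These are the usual properties of a field theory defined by its
Euclidean path integral. I take them as axioms, and do not construct
interacting models. Property (3) is needed only for (C), and I shall
say what remains without it. The untwisted case $W=1$ has periodic
bosons and antiperiodic fermions; periodic fermions correspond to
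$G=(-1)^F$. The unitarity bounds~\cite{unit} give $\Delta\geq(d-2)/2$
for every state but the vacuum, and $|J|\leq D$. The trace $Z$
therefore converges absolutely, and is analytic in $(b,\delta,\theta)$,
throughout the range $|\delta|<b$ in which Eq.~(\ref{ident}) was
defined.

Consider first the vacuum. The weight in Eq.~(\ref{trace}) commutes
with $D$ and $J$, so $\langle\hat T_{ab}\rangle$ does not depend on
$\eta$ or $\varphi$, and its continuation to real $t$ is immediate. Let
$F(\chi,\omega)=\langle\hat T_{\eta\eta}\rangle$. The vector field
$K=\partial_\eta=u\partial_u-v\partial_v$ is smooth across the horizon.
By Eq.~(\ref{weyl}), near the fountain
\begin{equation}
\langle T_{ab}\rangle K^aK^b=\ell^{2-d}F(\chi,\omega)+O(1).
\label{TKK}
\end{equation}
On the cylinder the real time is $\sigma=-i\eta$, so
$\hat T_{\eta\eta}=-\hat T_{\sigma\sigma}$ is minus the energy density.
Integrating over the sphere gives the exact sum rule
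\begin{equation}
2\pi\int F\,\cos\chi\,\sin^{d-3}\!\chi\;d\chi\,d\omega=-E,
\qquad
E=\langle D\rangle=-\frac{\partial\ln Z}{\partial b}.
\label{sum}
\end{equation}
If $E\neq0$, then $F$ is nonzero on an open set. Equation~(\ref{TKK})
then diverges along the orbits of $\partial_t$ through that set, all of
which approach the fountain.

For $W=1$ the weight in Eq.~(\ref{trace}) is a density matrix. It gives
probability $1/Z$ to the vacuum on the sphere, so
$E\geq\frac12(d-2)(1-1/Z)$. The stress tensor itself supplies
$N=(d-1)(d+2)/2$ states of dimension $d$. Their $J$ eigenvalues are
symmetric about zero, so $Z\geq1+Ne^{-db}$. Hence
\begin{equation}
E\;\geq\;\frac{d-2}{2}\,\frac{N}{N+e^{db}}\;>\;0
\label{floor}
\end{equation}
for every theory, every $b$ and every $|\delta|<b$. A cancellation is
impossible because $E$ is a sum of positive terms.

In Misner space the weight is rotationally invariant. The tensor
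$\langle\hat T_{ab}\rangle$ on the cylinder is then that of a traceless
perfect fluid with energy density $E/V$. Mixed components are unchanged
by the continuation, and $A_{ab}=0$. In the coordinates
$(\zeta,\eta,y)$, therefore,
\begin{equation}
\langle T^a{}_b\rangle=\frac{E}{(d-1)V\zeta^{d}}\,
{\rm diag}(1,\,1-d,\,1,\ldots,1),
\qquad
E=\frac{\sum\Delta\,e^{-b\Delta}}{\sum e^{-b\Delta}} ,
\label{misner}
\end{equation}
where the sums run over all local operators, including the identity. By
translation invariance in $y$ this holds up to every point of the
horizon.

As a check, a free conformal scalar in $d=4$ has $k^2$ modes of energy
$k$ on the sphere, and $V=2\pi^2$. Thus
\begin{equation}
E=\sum_{k\geq1}\frac{k^3}{e^{kb}-1}
=\frac12\sum_{n\geq1}\frac{2+\cosh nb}{(\cosh nb-1)^2},
\label{free}
\end{equation}
and Eq.~(\ref{misner}) reproduces the image sum of Ref.~\cite{his82}.
For the $\lambda\phi^4$ theory at its strongly coupled fixed point in
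$d=3$, one has $E\sim\Delta_\phi e^{-b\Delta_\phi}$ as $b\to\infty$,
with $\Delta_\phi\approx0.518$~\cite{kos16}. In a holographic theory
Eq.~(\ref{floor}) holds at every finite central charge. The vanishing
found at large $b$ in Ref.~\cite{et2} is thus a feature of the leading
order only.

A nonconformal curvature coupling does not help. Suppose the theory has
a scalar operator $O$ of dimension $d-2$, such as $\phi^2$ for a free
field. Coupling $O$ to the Ricci scalar leaves the dynamics in Misner
space unchanged, and adds a multiple of
$I_{ab}=(g_{ab}\Box-\nabla_a\nabla_b)O$ to the stress tensor. By
symmetry $\langle O\rangle=a\,\zeta^{2-d}$ for some constant $a$, which
gives
\[
\langle I^a{}_b\rangle=(d-2)\,a\,\zeta^{-d}\,
{\rm diag}(1,\,1-d,\,2-d,\ldots,2-d).
\]
This drops out of the following combination, in which $y$ is any one
transverse direction:
\begin{equation}
\left\langle T^y{}_y+(d-2)\,T^\zeta{}_\zeta\right\rangle
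=\frac{E}{V\zeta^{d}} .
\label{xi}
\end{equation}
The divergence therefore survives a curvature coupling and an
interaction applied together. This completes the proof of (A).

For $W=1$ and any $\delta$, one can also fix the sign of the most
singular component on the axis $y=0$. I use the averaged null energy
condition~\cite{anec}, in the form that it takes on the
cylinder~\cite{rosso}: along any null geodesic with tangent $m^a$,
parametrized by $\sigma$,
\[
\int_{-\pi/2}^{\pi/2}d\sigma\,\cos^d\!\sigma\,
\langle\hat T_{ab}\rangle m^am^b\geq0
\]
in every state. Take $m=\partial_\sigma-\partial_\varphi$ on the great
circle $\chi=0$. Let $|i\rangle$ be a basis of eigenstates of $D$ and
$J$, with eigenvalues $\Delta_i$ and $j_i$. The number
$e_i=\langle i|\hat T_{ab}|i\rangle m^am^b$ is constant along the
geodesic, so $e_i\geq0$. The uniform mixture of all states of dimension
$\Delta$ is rotationally invariant, so the mean of $e_i$ over these
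states is $d\,\Delta/[(d-1)V]$.

On the axis $m=i(\partial_\eta-\partial_t)=2iu\,\partial_u$. Using
$e_i\geq0$ and $|j_i|\leq\Delta_i$, we obtain
\begin{equation}
-4u^2\langle\hat T_{uu}\rangle
=\frac1Z\sum_i e^{-b\Delta_i+\delta j_i}\,e_i
\;\geq\;\frac{d}{(d-1)VZ}\Tr\left[De^{-(b+|\delta|)D}\right]>0 .
\label{sign}
\end{equation}
At fixed $v$, $\ell^2$ vanishes linearly in $u$. Hence
$\langle T_{uu}\rangle\sim-C|u|^{-1-d/2}$ with $C>0$. In four
dimensions this is the inverse cube law found for free
fields~\cite{kim91,hawk92}. No amount of defocusing removes it or
changes its sign.

Consider now a general twist. The weight is no longer positive, and $E$
can vanish. For a free complex scalar with $G$ the phase
$e^{2\pi i\alpha}$, the $n$th term of Eq.~(\ref{free}) acquires a
factor $2\cos2\pi n\alpha$. The sum has zero mean in $\alpha$, so it
has zeros; these are Sushkov's examples~\cite{sush97}. To see that such
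cancellations are always exceptional, fix $G$ and write
\begin{equation}
-\frac{\partial Z}{\partial b}
=\sum_{\Delta>0}\Delta\,e^{-b\Delta}\,\Tr_\Delta(GS),
\qquad S=e^{\delta J+i\theta\cdot J_\perp},
\label{series}
\end{equation}
where $\Tr_\Delta$ is the trace over states of dimension $\Delta$.
Suppose this vanished identically. Letting $b\to\infty$ shows, level by
level, that $\Tr_\Delta(GS)=0$ for all $\delta$ and $\theta$. By
analyticity the same holds for imaginary $\delta$, that is, for all $S$
in a maximal torus of ${\rm Spin}(d)$.

Decompose the states on the sphere into irreducible representations $r$
of the conformal group. The symmetry $G$ acts only on the multiplicity
space of each; let $\gamma_r$ be its trace there. For the
representation containing the stress tensor, $\gamma_r\neq0$: it is the
multiplicity if $G=1$ or $(-1)^F$, and it is $1$ for any $G$ if the
stress tensor is unique. The spectrum is discrete, so there is a least
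$\Delta>0$ that is the primary dimension of a representation with
$\gamma_r\neq0$. Descendants of lighter primaries contribute nothing to
the trace at this level. Thus $\Tr_\Delta(GS)$ is a nontrivial
combination of distinct irreducible characters of ${\rm Spin}(d)$, and
cannot vanish identically.

This contradiction shows that $\partial Z/\partial b$ is a nonzero
analytic function on the connected set of parameters
$(b,\delta,\theta)$. Its zero set is closed and has measure zero.
Outside that set $E\neq0$, and (B) follows from Eq.~(\ref{sum}).

Next consider states other than the vacuum. Call a state {\it locally
normal} if on $\mathcal M$ it is given by a density matrix in
$\mathcal H$. By causality, this restricts the initial data only near a
compact set, and it imposes no symmetry or energy bound. For a free
scalar field, every quasifree Hadamard state is locally
normal~\cite{verch}. Since $\Omega$ is separating, two standard facts
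apply~\cite{kr}. Each locally normal state is given on $\mathcal M$ by
a unit vector $\psi\in\mathcal H$. Also, the vectors $B\Omega$, with
$B$ in the commutant $\mathcal M'$, are dense in $\mathcal H$.

Choose a smooth $f\geq0$ with compact support in $P$ and unit integral
in the metric $\hat g$, and put
\[
X=\int f\,\hat T_{\eta\eta}\,d\hat V,\qquad
c=\langle\Omega,X\Omega\rangle=\int fF\,d\hat V .
\]
Whenever $E\neq0$ we can choose $f$ so that $c\neq0$, and I do so. Let
$X_t=U(t)XU(t)^{-1}$, and let
\begin{equation}
\bar X_L=\frac1L\int_L^{2L}X_t\,dt
\end{equation}
denote the stress tensor smeared with the correspondingly averaged test
function. By Eq.~(\ref{weyl}), $\bar X_L$ is a weighted average of
$\ell^{d-2}T_{ab}K^aK^b$, up to a c-number that tends to zero. The
region averaged over shrinks to the fountain as $L\to\infty$. If the
stress-energy stayed bounded there, $\bar X_L$ would tend to zero. The
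precise form of (C) is that instead, in every locally normal state and
for every $\epsilon>0$,
\begin{equation}
{\rm Prob}\left(|\bar X_L-c|>\epsilon\right)\longrightarrow0
\qquad(L\to\infty).
\label{prob}
\end{equation}

To prove this, note that $U(t)\Omega=\Omega$ gives
\[
(\bar X_L-c)\Omega
=U(L)\,\frac1L\int_0^L U(t)\,(X-c)\Omega\;dt .
\]
The vector $(X-c)\Omega$ is orthogonal to $\Omega$, and hence by (3) to
every invariant vector. By von Neumann's mean ergodic theorem, the norm
$\rho_L$ of the right-hand side tends to zero. For large $L$ the
operator $\bar X_L$ is affiliated with $\mathcal M$, and so commutes
with each $B\in\mathcal M'$. If $\Pi_L$ is its spectral projection for
the event in Eq.~(\ref{prob}), then
\begin{equation}
\|\Pi_LB\Omega\|
\leq\epsilon^{-1}\|(\bar X_L-c)B\Omega\|
=\epsilon^{-1}\|B(\bar X_L-c)\Omega\|
\leq\epsilon^{-1}\|B\|\,\rho_L\longrightarrow0 .
\end{equation}
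The vectors $B\Omega$ are dense and $\|\Pi_L\|\leq1$, so
$\|\Pi_L\psi\|^2\to0$ for every $\psi$. This is Eq.~(\ref{prob}).

The same proof applies to any other component of the stress tensor, and
to the combination in Eq.~(\ref{xi}). In the Minkowski vacuum it gives
the limit zero, so the effect is not an artifact of smearing over small
regions.

Expectation values converge as well, provided the rescaled fluctuations
stay bounded. Suppose that $\|\bar X_L\psi\|$ is bounded as
$L\to\infty$. This holds for all $\psi=B\Omega$, and so for a dense set
of states, because $\|\bar X_LB\Omega\|\leq\|B\|\,\|X\Omega\|$. For
each $B\in\mathcal M'$,
\begin{equation}
\langle B\Omega,\bar X_L\psi\rangle
=\langle\bar X_L\Omega,B^*\psi\rangle
\longrightarrow c\,\langle B\Omega,\psi\rangle .
\label{weak}
\end{equation}
By density and boundedness $\bar X_L\psi\to c\psi$ weakly, and so
$\langle\psi,\bar X_L\psi\rangle\to c$. A locally normal state can thus
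have a bounded mean stress-energy only if its rescaled fluctuations are
unbounded.

In Misner space, (3) follows from the ordinary cluster property, which
states that $\Omega$ is the only vector of zero transverse momentum.
Indeed, that property makes the vectors with transverse momentum in a
compact annulus dense in $\Omega^\perp$. The operator $U(t)$ rescales
this momentum by $e^{t}$, so the matrix element of $U(t)$ between two
such vectors vanishes for large $t$. Hence
$U(t)\to|\Omega\rangle\langle\Omega|$ weakly, which implies (3).

Equation~(\ref{weak}) then holds with $X_t$ in place of $\bar X_L$.
Whenever $\|X_t\psi\|$ is bounded, we get
$\langle\psi,X_t\psi\rangle\to c$ with no average over $t$. In a
scale-invariant state the moments of $X_t$ do not depend on $t$. A
scale-invariant state with finite fluctuations and zero stress-energy,
such as Li and Gott proposed~\cite{ligott98}, therefore cannot be a
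locally normal state of the region $u<0$.

Property (3) can fail, for example when a finite symmetry has been
gauged and the vacuum is a mixture of sectors with different twists.
Without it, one still has
\begin{equation}
\liminf_{L\to\infty}\,
{\rm Prob}\left(|\bar X_L|>|c|/2\right)>0
\label{mixed}
\end{equation}
in every locally normal state that is faithful on $\mathcal M$, as any
state with the Reeh--Schlieder property is. To see this, let $Q_L$ be
the spectral projection for this event, and suppose that $Q_L\psi\to0$
along a sequence. Faithfulness makes $\mathcal M'\psi$ dense, and $Q_L$
commutes with $\mathcal M'$. So $Q_L\to0$ strongly along the sequence.
But then
\[
|c|=|\langle\Omega,\bar X_L\Omega\rangle|
\leq\tfrac12|c|+\|Q_L\Omega\|\,\|X\Omega\|
\longrightarrow\tfrac12|c| ,
\]
which is impossible for $c\neq0$.

In conclusion, the nonperturbative cancellation that Ref.~\cite{his00}
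could not exclude does not occur in any untwisted unitary CFT in three
or more dimensions. The coefficient of the divergence is a thermal
energy, which unitarity keeps positive. A twist can cancel it, but
never on an open set of geometries, and in a pure phase the choice of
locally normal state does not alter it. Since the Einstein tensor of
$g$ is smooth at the fountain, none of these spacetimes with $E\neq0$
solves the semiclassical Einstein equation up to the fountain, with the
CFT as source, in such a state with bounded rescaled fluctuations.

The argument is limited to conformal theories and conformally flat
horizons. Masses and other relevant couplings enter multiplied by
positive powers of $\ell$, so I expect the ultraviolet fixed point to
govern the divergence in a general theory, but I have not proved this.
In particular, the four-dimensional $\lambda\phi^4$ theory, whose
coupling runs, is not covered.

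\begin{thebibliography}{99}
\bibitem{hawk92} S. W. Hawking, Phys. Rev. D {\bf 46}, 603 (1992).
\bibitem{his82} W. A. Hiscock and D. A. Konkowski, Phys. Rev. D
{\bf 26}, 1225 (1982).
\bibitem{kim91} S.-W. Kim and K. S. Thorne, Phys. Rev. D {\bf 43},
3929 (1991).
\bibitem{frolov91} V. P. Frolov, Phys. Rev. D {\bf 43}, 3878 (1991).
\bibitem{krw97} B. S. Kay, M. J. Radzikowski, and R. M. Wald, Commun.
Math. Phys. {\bf 183}, 533 (1997).
\bibitem{kras96} S. V. Krasnikov, Phys. Rev. D {\bf 54}, 7322 (1996).
\bibitem{sush97} S. V. Sushkov, Class. Quantum Grav. {\bf 14}, 523
(1997).
\bibitem{cass97} M. J. Cassidy, Class. Quantum Grav. {\bf 14}, 3031
(1997).
\bibitem{ligott98} L.-X. Li and J. R. Gott, Phys. Rev. Lett. {\bf 80},
2980 (1998).
\bibitem{his00} W. A. Hiscock, ``Quantized fields and chronology
protection,'' arXiv:gr-qc/0009061.
\bibitem{et1} R. Emparan and M. Toma\v{s}evi\'c, ``Holography of time
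machines,'' arXiv:2107.14200.
\bibitem{et2} R. Emparan and M. Toma\v{s}evi\'c, ``Quantum backreaction
on chronology horizons,'' arXiv:2109.03611, Sec.~3.
\bibitem{br02} V. Balasubramanian and S. F. Ross, Phys. Rev. D
{\bf 66}, 086002 (2002).
\bibitem{rob73} D. W. Robinson, Commun. Math. Phys. {\bf 31}, 171
(1973).
\bibitem{hwz20} S. Hollands, R. M. Wald, and J. Zahn, Class. Quantum
Grav. {\bf 37}, 115009 (2020).
\bibitem{nohair} D. Marolf and I. A. Morrison, Phys. Rev. D {\bf 84},
044040 (2011); S. Hollands, Commun. Math. Phys. {\bf 319}, 1 (2013).
\bibitem{bc77} L. S. Brown and J. P. Cassidy, Phys. Rev. D {\bf 16},
1712 (1977).
\bibitem{hh} J. B. Hartle and S. W. Hawking, Phys. Rev. D {\bf 13},
2188 (1976); G. W. Gibbons and S. W. Hawking, Phys. Rev. D {\bf 15},
2738 (1977). For an axiomatic treatment in de Sitter space, see
J. Bros, H. Epstein, and U. Moschella, Commun. Math. Phys. {\bf 196},
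535 (1998).
\bibitem{unit} G. Mack, Commun. Math. Phys. {\bf 55}, 1 (1977);
S. Minwalla, Adv. Theor. Math. Phys. {\bf 2}, 783 (1998).
\bibitem{kos16} F. Kos, D. Poland, D. Simmons-Duffin, and A. Vichi,
JHEP {\bf 08}, 036 (2016).
\bibitem{anec} T. Faulkner, R. G. Leigh, O. Parrikar, and H. Wang, JHEP
{\bf 09}, 038 (2016); T. Hartman, S. Kundu, and A. Tajdini, JHEP
{\bf 07}, 066 (2017).
\bibitem{rosso} F. Rosso, ``Global aspects of conformal symmetry and
the ANEC in dS and AdS,'' arXiv:1912.08897, Eq.~(1.2).
\bibitem{verch} R. Verch, Commun. Math. Phys. {\bf 160}, 507 (1994).
\bibitem{kr} R. V. Kadison and J. R. Ringrose, {\sl Fundamentals of the
Theory of Operator Algebras}, Vols. I and II (Academic Press, New York,
1983 and 1986), Secs.~5.5 and 7.2.
\end{thebibliography}

\end{document}
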